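\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\def\kk{\Bbbk}
\def\ZZ{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\cF{\mathcal{F}}
\def\hF{\widehat{\mathcal{F}}}
\def\cW{\mathcal{W}}
\def\hW{\widehat{\mathcal{W}}}
\def\cB{\mathcal{B}}
\def\cU{\mathcal{U}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\sE{\mathsf{E}}
\def\sF{\mathsf{F}}
\def\sK{\mathsf{K}}
\def\sT{\mathsf{T}}
\def\se{\mathsf{e}}
\def\sff{\mathsf{f}}
\def\jj{\mathbf{j}}

\title{Quantum lattice $W$-algebras for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice $W$-algebra, screening operator, Feigin's homomorphism,
$q$-exponential, bosonic extension}

\begin{document}
\begin{abstract}
Feigin's lattice $W$-algebra consists of those degree zero rational
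functions of $q$-commuting variables which commute with the lattice
screening operators. We determine it, at generic $q$, for every
symmetrizable Cartan matrix and every coloring of the lattice. For every
simple Lie algebra we construct explicit local invariants, one per site,
prove that they are independent and generate all invariants, and describe
the resulting algebra by generators and relations.
\end{abstract}

\maketitle

\section{Introduction and notation}

The $W$-algebra of a simple Lie algebra $\g$ can be defined as the
commutant of the screening operators in an algebra of free fields
\cite{FF}. In the early 1990s Feigin proposed to carry this definition
over to the lattice; his construction is recorded in Pugay's paper
\cite{Pugay}. Each site $k\in\ZZ$ is colored by a simple root
$\gamma_k=\alpha_{i_k}$, the vertex operators are replaced by variables
$x_k$, and the screening operators by sums:
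\begin{equation}\label{basic}
 x_kx_l=q^{(\gamma_k,\gamma_l)}x_lx_k\quad(k<l),\qquad
 S_i=\sum_{i_k=i}x_k .
\end{equation}
The problem stated in \cite[\S1.2]{Pugay} is to find all functions of
degree zero which commute with the $S_i$. One wants a functional basis of
local generators, obtained from each other by shifts of the lattice, and
the algebra which they obey.

For $\mathfrak{sl}_2$ the construction gives the lattice Virasoro algebra
of Faddeev, Takhtajan and Volkov \cite{FT,Volkov}. For $\mathfrak{sl}_3$
Pugay found a local invariant and its Poisson brackets, and he listed the
other Lie algebras and the non-regular colorings among the open problems.
Lattice $W$-algebras of $\mathfrak{sl}_n$ were studied further, mostly at
the Poisson level, in \cite{BC,HI,Raz}. Poisson difference $W$-algebras
for general $\g$ were obtained by Drinfeld--Sokolov reduction in
\cite{FRS,SS}.

A parallel development took place in the theory of $q$-characters
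\cite{FR}. Hernandez \cite{Hernandez} realized the quantum Grothendieck
ring of a quantum loop algebra as the kernel of deformed screening
operators on a ring of Laurent polynomials. Hernandez and Leclerc
\cite{HL} found a presentation of this ring in the simply laced case. It
was extended to all finite types in \cite{JLO}, and the algebra so
presented is called the bosonic extension \cite{KKOP}. These are the
results closest to ours. They concern polynomials, while Feigin's
invariants are fractions already for $\mathfrak{sl}_3$, and, to our
knowledge, his problem has remained open for general $\g$.

In this paper we solve it for generic $q$, in the skew field of rational
functions of the $x_k$. We begin with an arbitrary symmetrizable Cartan
matrix and an arbitrary coloring. The invariants of any interval turn out
to form the skew field of a quantum torus, whose commutation matrix we
compute (Theorem~\ref{Tgeneral}). Next, for simple $\g$, we build local
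invariants from corner matrix elements of a product of $q$-exponentials,
and show that they are independent and generate everything
(Theorem~\ref{Tlocal}). For the regular coloring they are covariant under
the shift, and each involves at most $\dim\mathfrak b+1$ variables, where
$\mathfrak b$ is a Borel subalgebra. This is the number expected in
\cite[\S2]{Pugay}. Finally, we identify the lattice $W$-algebra with the
weight zero part of the skew field of the bosonic extension
(Theorem~\ref{Trelations}), which describes it without the variables
$x_k$. Roots of unity and the lattice integrals of motion, also discussed
in \cite{Pugay}, are not treated here.

Our main external tool is the theorem of Berenstein and Joseph on
Feigin's homomorphism \cite{Ber,Joseph}, recalled in
Section~\ref{Sgeneral}. The product of $q$-exponentials is the group-like
element of \cite{Ber}. Shortening a word by braid moves and by merging
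equal letters is the procedure behind the Demazure weaves of
\cite{CGGLSS}. The auxiliary variables of Section~\ref{Sextension} are
modeled on the variables $Y$ of \cite{FR}, and the elements $u_i,v_i$ of
Section~\ref{Sboson} are a version of the quantum potentials of \cite{GS}.

Throughout, $q$ is an indeterminate and the ground field is
$\kk=\mathbb C(q^{1/2})$. Let $(a_{ij})_{i,j\in I}$ be a symmetrizable
generalized Cartan matrix of size $r$. Its root lattice $Q$ carries the
form $(\alpha_i,\alpha_j)=d_ia_{ij}$, with positive integers $d_i$. Put
$q_i=q^{d_i}$ and
$\langle\lambda,\alpha_i^\vee\rangle=(\lambda,\alpha_i)/d_i$, and let
$s_i$ be the simple reflections. In finite type $P$ denotes the weight
lattice; otherwise we put $P=Q$.

Fix a coloring $(i_k)_{k\in\ZZ}$. For $a\le b$ let $\cF_{a,b}$ be the skew
field of fractions of the algebra with generators $x_k$, $a<k\le b$, and
relations~(\ref{basic}). Let $S_i^{a,b}$ be the sum of those of these
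generators which have color $i$. A character $\chi\colon P\to\kk^\times$
acts by $x_k\mapsto\chi(\gamma_k)x_k$, and an element has \emph{degree}
$\lambda$ if each $\chi$ multiplies it by $\chi(\lambda)$. Define
\[
 \cW_{a,b}=\{f\in\cF_{a,b}\mid \deg f=0,\ [S_i^{a,b},f]=0
 \text{ for all } i\}.
\]
An element of degree zero in $\cF_{a,b}$ commutes with all $x_k$ outside
the interval. Therefore the skew fields $\cW_{a,b}$ grow with the
interval, and those of disjoint intervals commute. Their union $\cW$ is
the \emph{lattice $W$-algebra}. Equivalently, $\cW$ consists of the
elements $f$ of degree zero for which the finite sums
$\sum_{i_k=i}[x_k,f]$ vanish.

\section{An extension of the quantum torus}\label{Sextension}

A lattice $\Lambda$ with an integral skew form $\Omega$ defines a quantum
torus with a basis of monomials $X^m$, multiplied by the rule
$X^mX^n=q^{\Omega(m,n)/2}X^{m+n}$. Let $\cF(\Lambda)$ be its skew field of
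fractions. The characters of $\Lambda$ act on it by
$X^m\mapsto\chi(m)X^m$. The following fact is standard.

\begin{Proposition}\label{Peigen}
Let $\Gamma$ be a set of characters of $\Lambda$ with common kernel
$\Lambda^\Gamma$. Every common eigenvector of $\Gamma$ in $\cF(\Lambda)$
lies in $X^m\cF(\Lambda^\Gamma)$ for some $m$. In particular, the fixed
skew field of $\Gamma$ is $\cF(\Lambda^\Gamma)$.
\end{Proposition}
\begin{proof}
Let $f$ be an eigenvector. The Laurent polynomials $g$ for which $fg$ is a
Laurent polynomial form a nonzero $\Gamma$-stable right ideal. Since
$\Gamma$ acts diagonally, this ideal contains an eigenvector $g$. Each of
$g$ and $fg$ is a monomial times an element of $\cF(\Lambda^\Gamma)$, and
monomials normalize $\cF(\Lambda^\Gamma)$.
\end{proof}

Adjoin to the variables $x_k$ monomials $t^{(0)}_\lambda$,
$\lambda\in P$, which behave as variables of color $\lambda$ placed
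between the sites $0$ and $1$. That is, we impose for $p=0$ the relations
\begin{gather}
 t^{(p)}_\lambda t^{(p)}_\mu=t^{(p)}_{\lambda+\mu},\notag\\
 x_kt^{(p)}_\lambda=q^{(\gamma_k,\lambda)}t^{(p)}_\lambda x_k\quad(k\le p),
 \qquad
 t^{(p)}_\lambda x_k=q^{(\lambda,\gamma_k)}x_kt^{(p)}_\lambda\quad(k>p).
 \label{located}
\end{gather}
For the other $p\in\ZZ$ define basis monomials $t^{(p)}_\lambda$ of the
extended torus by
\begin{equation}\label{transport}
 t^{(p)}_\lambda\doteq
 x_p^{\langle\lambda,\gamma_p^\vee\rangle}\,t^{(p-1)}_{s_{i_p}\lambda},
\end{equation}
where $\doteq$ means equality up to a nonzero scalar. Relations
(\ref{located}) then hold for all $p$. Indeed, with $\gamma=\gamma_p$ and
$s=s_{i_p}$, the passage between $p-1$ and $p$ amounts to the identities
\[
 \langle\lambda,\gamma^\vee\rangle\gamma+s\lambda=\lambda,\qquad
 (\gamma,s\lambda)=-(\gamma,\lambda),\qquad
 \langle\lambda,\gamma^\vee\rangle(\gamma,\mu)=
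 \langle\mu,\gamma^\vee\rangle(\gamma,\lambda).
\]

Define Weyl group elements $\pi_p$ and roots $\beta_p$ by
\[
 \pi_0=1,\qquad \pi_p=\pi_{p-1}s_{i_p},\qquad \beta_p=\pi_{p-1}\gamma_p .
\]
The extended torus has two gradings by $P$, the degree and the
\emph{weight}:
\[
 \deg x_k=\gamma_k,\quad \deg t^{(p)}_\lambda=\lambda,\qquad
 \wt x_k=0,\quad \wt t^{(p)}_\lambda=\pi_p\lambda .
\]
For fractions, homogeneity always refers to the action of characters.
Moving the origin from $0$ to $p$ does not change the extended torus and
only applies $\pi_p^{-1}$ to all weights.

Let $\hF_{a,b}$ be the skew field generated by $\cF_{a,b}$ and the
$t^{(a)}_\lambda$. It contains $t^{(p)}_\lambda$ for $a\le p\le b$. Let
$\hW_{a,b}$ consist of its elements of degree zero which commute with all
$S_i^{a,b}$, and let $\hW$ be the union of the $\hW_{a,b}$. By
Proposition~\ref{Peigen}, $\hW_{a,a}=\kk$, and the weight zero parts of
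$\hF_{a,b}$ and $\hW_{a,b}$ are $\cF_{a,b}$ and $\cW_{a,b}$.

\begin{Proposition}\label{Pexchange}
Let $f\in\hF_{a,p}$ and $g\in\hF_{p,b}$ have degree zero and weights $\mu$
and $\nu$. Then
\[
 ft^{(p)}_\lambda=q^{-(\mu,\pi_p\lambda)}t^{(p)}_\lambda f,\qquad
 t^{(p)}_\lambda g=q^{-(\pi_p\lambda,\nu)}gt^{(p)}_\lambda,\qquad
 fg=q^{-(\mu,\nu)}gf .
\]
\end{Proposition}
\begin{proof}
By Proposition~\ref{Peigen}, $f$ is a monomial times an element of degree
zero of $\cF_{a,p}$, and the latter commutes with $\hF_{p,b}$. The same
applies to $g$. So we may take $f=Xt^{(p)}_{\kappa}$ and
$g=t^{(p)}_{\kappa'}Y$, where $\mu=\pi_p\kappa$, $\nu=\pi_p\kappa'$, and
$X$, $Y$ are monomials in the $x_k$ of degrees $-\kappa$, $-\kappa'$. Now
apply (\ref{basic}) and (\ref{located}).
\end{proof}

Let $\sigma_i$ be the automorphism which multiplies the elements of degree
$\lambda$ by $q^{(\alpha_i,\lambda)}$. For $f\in\hF_{a,b}$ we have
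\begin{equation}\label{outside}
 x_kf=\sigma_{i_k}(f)x_k\quad(k\le a),\qquad
 x_kf=\sigma_{i_k}^{-1}(f)x_k\quad(k>b).
\end{equation}
Introduce the operators
\[
 L_i^{a,b}(f)=S_i^{a,b}f-\sigma_i(f)S_i^{a,b},\qquad
 R_i^{a,b}(f)=S_i^{a,b}f-\sigma_i^{-1}(f)S_i^{a,b}.
\]
In degree zero both are the commutator with $S_i^{a,b}$. They obey the
Leibniz rules
\[
 L_i(fg)=L_i(f)g+\sigma_i(f)L_i(g),\qquad
 R_i(fg)=R_i(f)g+\sigma_i^{-1}(f)R_i(g).
\]
By (\ref{outside}), the sites to the left of $f$ do not contribute to
$L_i(f)$, and the sites to the right of $f$ do not contribute to $R_i(f)$.

\begin{Proposition}\label{Psum}
Let $u\in\cF_{a,p}$ and $v\in\cF_{p,b}$ have degree $-\alpha_i$ and
satisfy, for all $j$,
\begin{equation}\label{uv}
 L_j^{a,p}(u)=\delta_{ij}(1-q_i^{-2}),\qquad
 R_j^{p,b}(v)=\delta_{ij}(1-q_i^{2}).
\end{equation}
Put $t=t^{(p)}_{\alpha_i}$, $U=q_i^{-1}tu$ and $V=q_itv$. Then
\begin{equation}\label{UV}
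 [S_j^{a,p},U]=\delta_{ij}(q_i-q_i^{-1})t=-[S_j^{p,b},V],
\end{equation}
and $U+V$ is an element of $\hW_{a,b}$ of weight $\pi_p\alpha_i$.
\end{Proposition}
\begin{proof}
Both $L_j^{a,p}$ and $R_j^{p,b}$ annihilate $t$, so the Leibniz rules give
(\ref{UV}). Having degree zero, $U$ commutes with $S_j^{p,b}$ and $V$
commutes with $S_j^{a,p}$.
\end{proof}

The first condition in (\ref{uv}) is satisfied by $u=x_p^{-1}$ if $i_p=i$,
and the second by $v=x_{p+1}^{-1}$ if $i_{p+1}=i$.

The next statement controls the invariants when one site is added.

\begin{Proposition}\label{Pstep}
\textup{(a)} An element of $\hF_{a,b}$ of degree zero which commutes with
$x_b$ lies in $\hF_{a,b-1}$.

\textup{(b)} Suppose that $\hW_{a,b}$ contains an element
$\tau=A+Bx_b^{-1}$ with $A,B\in\hF_{a,b-1}$ and $B\ne0$. Then the powers
of $\tau$ are linearly independent over $\hF_{a,b-1}$, and the skew field
$\hW_{a,b}$ is generated by $\hW_{a,b-1}$ and $\tau$. The same holds with
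all hats removed.
\end{Proposition}
\begin{proof}
(a) The automorphism $f\mapsto\sigma_{i_b}(x_bfx_b^{-1})$ fixes the given
element. It is trivial on $\hF_{a,b-1}$ and multiplies $x_b$ by
$q_{i_b}^2$, so Proposition~\ref{Peigen} applies.

(b) Let $\cE$ be $\hF_{a,b-1}$ or $\cF_{a,b-1}$, according to the case.
The skew polynomial ring
\[
 \cR=\bigoplus_{n\ge0}\cE x_b^{-n}=\bigoplus_{n\ge0}\cE\tau^n
\]
has $\hF_{a,b}$, respectively $\cF_{a,b}$, as its skew field of
fractions. An element is invariant exactly when it is fixed by all degree
characters $\chi$ and annihilated by all $R_i=R_i^{a,b}$. These operators
preserve $\cE$, where $R_i$ coincides with $R_i^{a,b-1}$. Since $\tau$ is
invariant, they act on $\sum c_n\tau^n\in\cR$ coefficient by coefficient.

Let $f$ be invariant. The nonzero left ideal $\{g\in\cR\mid gf\in\cR\}$ is
stable under $\chi$ and $R_i$, because $\chi(gf)=\chi(g)f$ and
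$R_i(gf)=R_i(g)f$. Let $g$ be its monic element of least degree in $\tau$.
The elements $\chi(g)-g$ and $R_i(g)$ of the ideal have smaller degree, so
they vanish. Thus $g$ and $gf$ are invariant, hence so are their
coefficients, and $f=g^{-1}(gf)$ lies in the required skew field.
\end{proof}

\section{Invariants for an arbitrary coloring}\label{Sgeneral}

For a word $\jj=(j_1,\ldots,j_\ell)$ let $\cF(\jj)$ be the skew field in
variables $z_1,\ldots,z_\ell$ of these colors, subject to (\ref{basic}),
and let $S_i(\jj)$ be the corresponding sums. We use the following
theorem, conjectured by Feigin and proved by Berenstein \cite{Ber}; see
also Joseph \cite{Joseph} and, for $\mathfrak{sl}_n$, Iohara and Malikov
\cite{IM}.
\begin{itemize}
\item[(F)] If $\jj$ is reduced, the elements $S_i(\jj)$ generate the skew
field $\cF(\jj)$. If $\jj$ and $\jj'$ are reduced words of the same
element of the Weyl group, there is an isomorphism $\cF(\jj)\to\cF(\jj')$
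which takes $S_i(\jj)$ to $S_i(\jj')$ for all $i$.
\end{itemize}
This isomorphism preserves degrees, since it does so on the generators
$S_i(\jj)$.

The Demazure product $w_{a,b}$ of an interval is defined as follows:
$w_{a,a}=1$, and $w_{a,b}$ is the longer of the two elements $w_{a,b-1}$
and $w_{a,b-1}s_{i_b}$.

\begin{Proposition}\label{Pframe}
For every reduced word $\jj$ of $w_{a,b}$ there is a degree preserving
embedding $\cF(\jj)\to\cF_{a,b}$ which takes $S_i(\jj)$ to $S_i^{a,b}$.
Its image is the skew field generated by the $S_i^{a,b}$. If
$w_{a,b}\ne w_{a,b-1}$, this image contains $x_b$.
\end{Proposition}
\begin{proof}
By (F) it is enough to construct the embedding for one reduced word. We
use induction on $b$, and put $i=i_b$.

If $w_{a,b}\ne w_{a,b-1}$, take the variables
$z_1,\ldots,z_\ell\in\cF_{a,b-1}$ of any reduced word of $w_{a,b-1}$ and
append $x_b$. If $w_{a,b}=w_{a,b-1}$, this element has a reduced word
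ending in $i$; take its variables and replace $z_\ell$ by $z_\ell+x_b$. In
both cases the new variables have the required sums, and they satisfy
(\ref{basic}) by (\ref{outside}). Their ordered monomials are linearly
independent, as one sees from the highest power of $x_b$.
\end{proof}

Fix $a$ and put $J_{a,b}=\{k\mid a<k\le b,\ w_{a,k}=w_{a,k-1}\}$. For
$k\in J_{a,b}$ choose a reduced word of $w_{a,k-1}$ ending in $i=i_k$, let
$z\in\cF_{a,k-1}$ be its last variable, and define
\begin{equation}\label{ydef}
 y_k=t^{(k-1)}_{\alpha_i}\bigl(q_i^{-1}z^{-1}+q_ix_k^{-1}\bigr).
\end{equation}

\begin{Theorem}\label{Tgeneral}
For any symmetrizable Cartan matrix and any coloring, $\hW_{a,b}$ is the
skew field of the quantum torus with generators $y_k$, $k\in J_{a,b}$, and
relations
\begin{equation}\label{yrel}
 y_ky_l=q^{-(\beta_k,\beta_l)}y_ly_k\qquad(k<l).
\end{equation}
The algebra $\cW_{a,b}$ is the skew field of the subtorus spanned by the
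monomials $\prod y_k^{n_k}$ with $\sum n_k\beta_k=0$.
\end{Theorem}
\begin{proof}
By Propositions \ref{Pframe} and \ref{Psum}, $y_k$ lies in $\hW_{a,k}$ and
has weight $\beta_k$. Let $k<l$. The variable $z$ occurring in $y_l$
belongs to the skew field generated by the $S_j^{a,l-1}$, so it commutes
with $y_k$. So does $x_l$. Hence (\ref{yrel}) follows from the first
relation of Proposition~\ref{Pexchange}.

We prove by induction on $b$ that the $y_k$ generate $\hW_{a,b}$ and that
their ordered monomials are independent. If $b\in J_{a,b}$, apply
Proposition~\ref{Pstep}(b) with $\tau=y_b$. If $b\notin J_{a,b}$, every
element of $\hW_{a,b}$ commutes with $x_b$ by Proposition~\ref{Pframe}, so
$\hW_{a,b}=\hW_{a,b-1}$ by Proposition~\ref{Pstep}(a).

The statement about the weight zero part $\cW_{a,b}$ is now
Proposition~\ref{Peigen} for the torus of the $y_k$.
\end{proof}

\begin{Corollary}\label{Creduced}
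If the word $(i_{a+1},\ldots,i_b)$ is reduced, then $\hW_{a,b}=\kk$.
\end{Corollary}

A coloring is \emph{regular} if it repeats an ordering of $I$ with period
$r$. In an infinite irreducible Coxeter group all powers of a Coxeter word
are reduced \cite{Speyer}. So, for a regular coloring and an indecomposable
Cartan matrix of affine or indefinite type, $\cW=\kk$.

\section{Local generators}\label{Slocal}

The elements $y_k$ depend on the left end of the interval and are not
local. We now replace them by local ones.

From here on $\g$ is a finite dimensional simple Lie algebra with $N$
positive roots, fundamental weights $\omega_i$, and longest Weyl group
element $w_0$. Put $\lambda^*=-w_0\lambda$ and $\alpha_{i^*}=\alpha_i^*$.
If $(j_1,\ldots,j_N)$ is a reduced word of $w_0$, then so is
$(j_2,\ldots,j_N,j_1^*)$. We assume that the coloring is obtained from a
reduced word of $w_0$ by the rule
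\begin{equation}\label{periodic}
 i_{k+N}=i_k^* .
\end{equation}
Then any $N$ consecutive colors form a reduced word of $w_0$, so that
$\pi_{k+N}=\pi_kw_0$ and $\beta_{k+N}=-\beta_k$. Regular colorings are
brought to this form in Section~\ref{Sregular}.

\subsection{A product of $q$-exponentials}
Let $\sE_i,\sF_i,\sK_i^{\pm1}$ be the generators of $U_q(\g)$, with
\[
 \sK_i\sE_j=q^{(\alpha_i,\alpha_j)}\sE_j\sK_i,\qquad
 [\sE_i,\sF_j]=\delta_{ij}\frac{\sK_i-\sK_i^{-1}}{q_i-q_i^{-1}} .
\]
They commute with the lattice variables. With
$[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$, define
\[
 \se_k=\sum_{n\ge0}\frac{q_{i_k}^{n(n-1)/2}}{[n]_{i_k}!}\,x_k^n\sE_{i_k}^n,
 \qquad \sT^{a,b}=\se_{a+1}\se_{a+2}\cdots\se_b .
\]
For a dominant weight $\lambda$, take a lowest weight vector $\eta$ of the
simple module of highest weight $\lambda$, and a nonzero linear form $\xi$
vanishing on all its weight spaces except the highest one. The matrix
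element
\[
 \Delta_\lambda^{a,b}=\xi\bigl(\sT^{a,b}\eta\bigr)
\]
is a polynomial in $x_{a+1},\ldots,x_b$ of degree $\lambda+\lambda^*$.

\begin{Proposition}\label{Pminor}
The element
$\bigl(t^{(a)}_\lambda t^{(b)}_{\lambda^*}\bigr)^{-1}\Delta_\lambda^{a,b}$
belongs to $\hW_{a,b}$.
\end{Proposition}
\begin{proof}
If $i_l\ne j$, then $\se_l$ commutes with $\sF_j$. If $i_l=j$, the formula
\[
 (q_j-q_j^{-1})[\sE_j^n,\sF_j]=
 [n]_j\,\sE_j^{n-1}\bigl(q_j^{n-1}\sK_j-q_j^{1-n}\sK_j^{-1}\bigr)
\]
gives
\[
 (q_j-q_j^{-1})[\se_l,\sF_j]=x_l\sK_j\se_l-\se_lx_l\sK_j^{-1}.
\]
By (\ref{basic}), $x_l\sK_j$ commutes with $\se_k$ for $k<l$, and
$x_l\sK_j^{-1}$ commutes with $\se_k$ for $k>l$. Summing over $l$, we get
\[
 (q_j-q_j^{-1})[\sT^{a,b},\sF_j]=
 S_j^{a,b}\sK_j\sT^{a,b}-\sT^{a,b}S_j^{a,b}\sK_j^{-1}.
\]
Between $\xi$ and $\eta$ the left hand side vanishes, whence
\[
 \Delta_\lambda^{a,b}S_j^{a,b}=
 q^{(\lambda-\lambda^*,\alpha_j)}S_j^{a,b}\Delta_\lambda^{a,b}.
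\]
By (\ref{located}), the monomial $t^{(a)}_\lambda t^{(b)}_{\lambda^*}$
satisfies the same relation, and it has the same degree.
\end{proof}

For $k\in\ZZ$ and $i=i_k$ define
\begin{equation}\label{Gdef}
 G_k=\bigl(t^{(k-1)}_{\omega_i}\,t^{(k+N)}_{\omega_{i^*}}\bigr)^{-1}
 \Delta_{\omega_i}^{k-1,k+N}\in\hW_{k-1,k+N}.
\end{equation}

\begin{Proposition}\label{PG}
The element $G_k$ has weight $-\beta_k$, and $G_k=A+Bx_{k+N}^{-1}$ with
$A,B\in\hF_{k-1,k+N-1}$ and $B\ne0$. The elements $G_k$ with $a<k\le b-N$
generate $\hW_{a,b}$.
\end{Proposition}
\begin{proof}
The monomial inverted in (\ref{Gdef}) has weight
\[
 \pi_{k-1}\omega_i+\pi_kw_0\omega_{i^*}=
 \pi_{k-1}(\omega_i-s_i\omega_i)=\beta_k .
\]
The site $k+N$ has color $i^*$. So, by (\ref{transport}), this monomial is
$x_{k+N}$ times a monomial of $\hF_{k-1,k+N-1}$.

Since $\eta$ has weight $-\omega_{i^*}$, we have $\sE_{i^*}^2\eta=0$.
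Hence the polynomial $\Delta_{\omega_i}^{k-1,k+N}$ is at most linear in
$x_{k+N}$, and its constant term is $\Delta_{\omega_i}^{k-1,k+N-1}$. This
term is not zero. Indeed, $(i_k,\ldots,i_{k+N-1})$ is a reduced word of
$w_0$, so a suitable product
$\sE_{i_k}^{n_1}\cdots\sE_{i_{k+N-1}}^{n_N}$ takes $\eta$ to a highest
weight vector, and the corresponding monomial in the $x_l$ has a nonzero
coefficient. This gives the stated form of $G_k$.

Finally, $\hW_{a,b}=\kk$ for $b\le a+N$ by Corollary~\ref{Creduced}, and
Proposition~\ref{Pstep}(b) applies at each further site.
\end{proof}

\subsection{The generators $\tau_k$}
Let $k^+$ be the first site after $k$ with the same color as $k$. Define
\begin{equation}\label{taudef}
 \tau_k=G_k\Bigl(\prod_{k<l<k^+}G_l^{\,a_{i_li_k}}\Bigr)G_{k^+},
\end{equation}
where the inner product is taken in any fixed order.

\begin{Theorem}\label{Tlocal}
The element $\tau_k$ lies in $\cW$ and is a rational function of
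$x_k,\ldots,x_{k^++N}$ alone. In particular, $\tau_k$ commutes with
$\tau_l$ for $l>k^++N$. For all $a\le b$ the skew field $\cW_{a,b}$ is
generated by those $\tau_k$ for which $a<k$ and $k^++N\le b$. These
generators are independent: if they are ordered by $k^+$, the powers of
each one are linearly independent over the skew field generated by the
preceding ones.
\end{Theorem}
\begin{proof}
Put $i=i_k$. We have $\pi_k\alpha_i=-\beta_k$ and
$\pi_l\alpha_i=\pi_{l-1}\alpha_i-a_{i_li}\beta_l$, so
\[
 \beta_k+\sum_{k<l<k^+}a_{i_li}\beta_l+\beta_{k^+}=0 .
\]
Thus $\tau_k\in\hW_{k-1,k^++N}$ has weight zero, which means that
$\tau_k\in\cW_{k-1,k^++N}$.

We prove the remaining claims by induction on $b$. For $b\le a+N$ there is
nothing to prove, by Corollary~\ref{Creduced}. Let $b=l+N$ with $l>a$.

Suppose first that $l=k^+$ for some $k>a$. All factors of (\ref{taudef})
except the last lie in $\hF_{a,b-1}$. By Proposition~\ref{PG},
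$\tau_k=A+Bx_b^{-1}$ with $A,B\in\hF_{a,b-1}$ and $B\ne0$. This expression
is unique, and $\tau_k$ and $x_b$ have weight zero, so
$A,B\in\cF_{a,b-1}$. Proposition~\ref{Pstep}(b), without hats, completes
the step.

Suppose now that the color $i_l$ does not occur among
$i_{a+1},\ldots,i_{l-1}$. Then $\alpha_{i_l}$ has coefficient $1$ in
$\pi_a^{-1}\beta_l$, and coefficient $0$ in $\pi_a^{-1}\beta_k$ for
$a<k<l$. We have $J_{a,b}=\{a+N+1,\ldots,b\}$ and $\beta_{k+N}=-\beta_k$.
So no monomial of weight zero in Theorem~\ref{Tgeneral} involves $y_b$,
and $\cW_{a,b}=\cW_{a,b-1}$.
\end{proof}

\subsection{The regular coloring}\label{Sregular}
Let $I=\{1,\ldots,r\}$, numbered in any way, and let $x_{mr+i}$ have color
$i$. The Dynkin diagram is a tree, so there are integers $n_i$ such that
$n_j=n_i+1$ whenever $i<j$ are adjacent. Write $x_{i,n_i+2m}=x_{mr+i}$, and
call the set of all $x_{i,n}$ with a given $n$ the $n$-th layer. Variables
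of equal or adjacent colors are ordered in the same way as their layers,
and all other pairs commute. Therefore we may reorder the lattice by
layers, with any order inside each layer, without changing $\cW$.

Let $h$ be the Coxeter number. Any $h$ consecutive layers form a reduced
word of $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bourbaki}. It follows that the
colors of the layer $n+h$ are obtained from those of the layer $n$ by
$i\mapsto i^*$. So the layers can be ordered in such a way that
(\ref{periodic}) holds. We place the origin between two layers.

Let $t^{[n]}_\lambda$ be the monomials $t^{(p)}_\lambda$ located between the
layers $n$ and $n+1$, and let $\sT_n$ be the product of the commuting
factors $\se_k$ of the layer $n$. Neither depends on the order inside the
layers. For $\lambda=\omega_i$ we have $\xi\circ\sE_j=0$ if $j\ne i$, and
$\sE_j\eta=0$ if $j\ne i^*$. Also, $t^{(p)}_{\omega_i}$ does not change
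across a site of color other than $i$. Hence the element (\ref{Gdef})
attached to $x_{i,n}$ equals
\[
 G_{i,n}=\bigl(t^{[n-1]}_{\omega_i}\,t^{[n+h]}_{\omega_{i^*}}\bigr)^{-1}
 \xi\bigl(\sT_n\sT_{n+1}\cdots\sT_{n+h}\eta\bigr).
\]
Formula (\ref{taudef}) becomes
\begin{equation}\label{taureg}
 \tau_{i,n}=G_{i,n}\Bigl(\prod_{j\colon a_{ji}<0}G_{j,n+1}^{\,a_{ji}}\Bigr)
 G_{i,n+2},
\end{equation}
where we order the product by increasing $j$.

\begin{Corollary}\label{Cregular}
For every simple Lie algebra and every regular coloring, the elements
\textup{(\ref{taureg})} are independent generators of $\cW$. The shift of
the lattice by one period takes $\tau_{i,n}$ to $\tau_{i,n+2}$. Each
$\tau_{i,n}$ depends on at most $N+r+1=\dim\mathfrak b+1$ variables, and it
commutes with $\tau_{j,m}$ if $|n-m|>h+2$.
\end{Corollary}
\begin{proof}
The first claim is Theorem~\ref{Tlocal}. The shift extends to an
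automorphism of the extended torus with
$t^{[n]}_\lambda\mapsto t^{[n+2]}_\lambda$, and this takes $G_{i,n}$ to
$G_{i,n+2}$. The element $\tau_{i,n}$ involves only $x_{i,n}$,
$x_{i^*,n+h+2}$ and the $h+1$ layers between them. These layers contain at
most $N+r-1$ variables.
\end{proof}

For $\mathfrak{sl}_2$, with $x_1x_2=q^2x_2x_1$, we obtain the generator of
the lattice Virasoro algebra,
\[
 \tau_1\doteq x_1^{-1}x_3^{-1}(q^{-2}x_1+x_2)(x_2+x_3).
\]
For $\mathfrak{sl}_3$ and $q=1$ we obtain
\[
 \tau_1\doteq
 \frac{(x_1x_2+x_1x_4+x_3x_4)(x_3x_4+x_3x_6+x_5x_6)}
 {x_1x_6\,(x_2x_3+x_2x_5+x_4x_5)},
\]
which, apart from a misprinted index there, is the inverse of the
invariant (2.2.3) of \cite{Pugay}.

\section{Connection with the bosonic extension}\label{Sboson}

We keep the assumption (\ref{periodic}). Let $\cU=U_q(\mathfrak n)$ be the
algebra generated by $\theta_i$, $i\in I$, subject to the Serre relations
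\[
 \sum_{m+n=1-a_{ij}}\frac{(-1)^m}{[m]_i!\,[n]_i!}\,
 \theta_i^m\theta_j\theta_i^n=0\qquad(i\ne j).
\]
It is graded by $Q$, and has polynomial growth by the
Poincar\'e--Birkhoff--Witt theorem. We use two standard facts, valid for
either sign $\varepsilon=\pm1$; see \cite[1.2, 1.4, 33.1]{Lusztig} and
\cite[\S3.4]{Kashiwara}.
\begin{itemize}
\item[(U1)] If two families $A_i$ and $B_i$ satisfy the Serre relations
and $A_iB_j=q^{\varepsilon(\alpha_i,\alpha_j)}B_jA_i$ for all $i,j$, then
the family $A_i+B_i$ satisfies them too. In particular, so do the
$S_i^{a,b}$.
\item[(U2)] Define operators on the free algebra by $\partial_j(1)=0$ and
\[
 \partial_j(\theta_i\Phi)=\delta_{ij}\Phi+
 q^{\varepsilon(\alpha_i,\alpha_j)}\theta_i\partial_j(\Phi).
\]
They annihilate the left hand sides of the Serre relations and descend to
$\cU$, where they satisfy the Serre relations. The pairing
$(\Psi,\Phi)\mapsto\Psi(\partial)\Phi\in\kk$ is nondegenerate on each
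homogeneous component $\cU_\mu$.
\end{itemize}

For $p\in\ZZ$ and $i\in I$ choose reduced words of $w_0$ ending and
beginning with $i$. Using Proposition~\ref{Pframe}, let $u_i^{(p)}$ be the
inverse of the last variable of the first word in $\cF_{p-N,p}$, and let
$v_i^{(p)}$ be the inverse of the first variable of the second word in
$\cF_{p,p+N}$. These elements satisfy (\ref{uv}), so
Proposition~\ref{Psum} provides $U_i^{(p)}$, $V_i^{(p)}$ and
\[
 \phi_i^{(p)}=U_i^{(p)}+V_i^{(p)}\in\hW_{p-N,p+N}.
\]

\subsection{Calculation in two adjacent blocks}
In this subsection we put the origin at $p$ and omit the superscript
$(0)$. We write $L_j=L_j^{-N,0}$ and $R_j=R_j^{0,N}$. If $\Phi$ is a
noncommutative polynomial of degree $\mu\in Q$, then by (\ref{located})
\begin{equation}\label{undress}
 \Phi(U)\doteq t_\mu\Phi(u),\qquad \Phi(V)\doteq t_\mu\Phi(v).
\end{equation}

\begin{Proposition}\label{Pblock}
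Each of the families $u_i$, $v_i$, $U_i$, $V_i$, $\phi_i$ satisfies the
Serre relations. The map $\Phi\mapsto\Phi(u)$ is injective on $\cU$. Its
image contains every homogeneous $Y\in\cF_{-N,0}$ which is annihilated by
all sufficiently long products of the operators $L_j$.
\end{Proposition}
\begin{proof}
If $Y\in\cF_{-N,0}$ has degree $\lambda$ and is annihilated by all $L_j$,
then $t_{-\lambda}Y\in\hW_{-N,0}=\kk$. Comparing weights, we see that $Y$
is a scalar. The same holds for $\cF_{0,N}$ and the $R_j$.

By (\ref{uv}) and the Leibniz rule,
\begin{equation}\label{Lu}
 L_j(\Phi(u))=(1-q_j^{-2})(\partial_j\Phi)(u),
\end{equation}
with $\varepsilon=-1$. So, by (U2), a Serre expression in the $u_i$ is
annihilated by all $L_j$. Its degree is not zero, hence it vanishes. The
$v_i$ are treated in the same way, with $R_j$ and $\varepsilon=1$. For
$U_i$ and $V_i$ use (\ref{undress}), and for $\phi_i$ use
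Proposition~\ref{Pexchange} and (U1). Injectivity follows from (\ref{Lu})
and the nondegeneracy in (U2).

The operators $L_j$ satisfy the Serre relations as well. To see this,
write $L_j=A_j+B_j$, with $A_j(Y)=S_j^{-N,0}Y$ and
$B_j(Y)=-\sigma_j(Y)S_j^{-N,0}$. Both families inherit these relations
from the $S_j^{-N,0}$, and $B_jA_i=q^{(\alpha_i,\alpha_j)}A_iB_j$, so (U1)
applies.

Call a homogeneous $Y\in\cF_{-N,0}$ nilpotent if it satisfies the
condition in the last claim. If $Y\ne0$ is nilpotent, a nonzero expression
$L_{j_1}\cdots L_{j_n}Y$ with maximal $n$ is a scalar, by the first
paragraph. Hence $\deg Y=-\mu$, where $\mu=\sum_s\alpha_{j_s}$. In
particular, a nilpotent element of degree zero is a scalar. It follows that
$\Psi\mapsto\Psi(L)Y$ is a linear form on $\cU_\mu$, and that it is
nonzero if $Y\ne0$. By (\ref{Lu}) and (U2), the same form is produced by
some $\Phi(u)$. The difference $Y-\Phi(u)$ is nilpotent and produces the
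zero form, so it vanishes.
\end{proof}

\begin{Proposition}\label{Pcontain}
For $-N<k\le0$ the element $G_k$ is a polynomial in the $\phi_i$.
\end{Proposition}
\begin{proof}
Define the height to be the $\ZZ$-grading in which $x_1,\ldots,x_N$ have
height $1$, while $t_\lambda$ and the $x_l$ with $l\le0$ have height $0$.
Consider a nonzero $X\in\hW_{-N,N}$ of weight $\mu$ which is a finite sum
$\sum X_n$ of elements of height $n$. The Laurent polynomial $G_k$ is of
this kind. Each $X_n$ has degree zero and weight $\mu$, and the invariance
of $X$ reads
\begin{equation}\label{chain}
 L_j(X_n)=-R_j(X_{n-1}).
\end{equation}
So the top component of $X$ commutes with all $S_j^{0,N}$, and by (F) it
commutes with $x_1,\ldots,x_N$. Applying Proposition~\ref{Pstep}(a) to
$x_N,\ldots,x_1$ in turn, we find that it lies in $\hF_{-N,0}$. Thus the
top component has height $0$, and $X_0=t_\mu Y$ with $Y\in\cF_{-N,0}$.

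Expanding both sides and using
$S_i^{-N,0}S_j^{0,N}=q^{(\alpha_i,\alpha_j)}S_j^{0,N}S_i^{-N,0}$, one
finds that $L_iR_j=q^{(\alpha_i,\alpha_j)}R_jL_i$. Together with
(\ref{chain}) this gives
\[
 t_\mu L_{j_1}\cdots L_{j_n}Y\doteq L_{j_1}\cdots L_{j_n}X_0
 \doteq R_{j_n}\cdots R_{j_1}X_{-n},
\]
which vanishes for large $n$. By Proposition~\ref{Pblock} and
(\ref{undress}), $X_0=\Phi(U)$ for some $\Phi\in\cU_\mu$.

The elements $U_i$ have height $0$ and the $V_i$ have height $-1$. So
$X-\Phi(\phi)$ is an invariant of the same kind as $X$, all of whose
components have negative height. By the first paragraph it is zero.
\end{proof}

\subsection{Calculation of the mixed relations}

\begin{Proposition}\label{Pmixed}
For all $p\in\ZZ$ and $i,j\in I$ we have
\[
 \phi_i^{(p)}\phi_j^{(p+N)}-
 q^{(\alpha_i,\alpha_{j^*})}\phi_j^{(p+N)}\phi_i^{(p)}=
 \delta_{ij^*}\,c_{i,p},
\]
with nonzero scalars $c_{i,p}$.
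\end{Proposition}
\begin{proof}
We may take $p=0$. Put $\rho=q^{(\alpha_i,\alpha_{j^*})}$ and
\[
 V=V_i^{(0)},\quad t=t^{(0)}_{\alpha_i},\qquad
 U'=U_j^{(N)},\quad t'=t^{(N)}_{\alpha_j},\quad u'=u_j^{(N)}.
\]
The weights of $\phi_i^{(0)}$ and $\phi_j^{(N)}$ are $\alpha_i$ and
$-\alpha_{j^*}$. By Proposition~\ref{Pexchange}, three of the four pairs of
summands contribute nothing to the left hand side, which therefore equals
\[
 C=VU'-\rho\,U'V\in\hF_{0,N}.
\]
The same proposition gives $tU'=\rho\,U't$ and $Vt'=\rho\,t'V$. Together
with (\ref{UV}), this shows that $C$ commutes with all $S_l^{0,N}$. By
Corollary~\ref{Creduced} it is a scalar. Its weight is
$\alpha_i-\alpha_{j^*}$, so $C=0$ unless $j=i^*$.

Let $j=i^*$ and suppose that $C=0$. Since $Vt'=\rho\,t'V$, this means that
$V$ commutes with $u'$. Let $(j_1,\ldots,j_N)$, with $j_1=i$, be the
reduced word used to define $v_i^{(0)}$, and let $z_1,\ldots,z_N$ be its
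variables. By (F) they generate $\cF_{0,N}$. Conjugation by
$V\doteq tz_1^{-1}$ multiplies $z_1$ by $q_i^2$ and fixes
$z_2,\ldots,z_N$. By Proposition~\ref{Peigen}, $u'$ is a function of
$z_2,\ldots,z_N$.

Then $z_1$ does not contribute to $L_l^{0,N}(u')$, and $u'$ satisfies the
first condition in (\ref{uv}) already for the word $(j_2,\ldots,j_N)$.
Append to this word a variable $z$ of color $i^*$.
Proposition~\ref{Psum}, applied to $u'$ and $z^{-1}$, gives a nonscalar
invariant for the reduced word $(j_2,\ldots,j_N,i^*)$. This contradicts
Corollary~\ref{Creduced}.
\end{proof}

\subsection{The presentation}
The bosonic extension $\cB$ of \cite{HL,JLO,KKOP} is the algebra with
generators $\sff_{i,m}$, where $i\in I$ and $m\in\ZZ$. For each fixed $m$
they satisfy the Serre relations, and for $m<n$
\begin{equation}\label{boson}
 \sff_{i,m}\sff_{j,n}=
 q^{(-1)^{n-m+1}(\alpha_i,\alpha_j)}\sff_{j,n}\sff_{i,m}
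 +\delta_{ij}\delta_{n,m+1}(1-q_i^2).
\end{equation}
It is graded by $\wt\sff_{i,m}=(-1)^m\alpha_i$.

\begin{Theorem}\label{Trelations}
There is an injective weight preserving homomorphism
$\iota\colon\cB\to\hW$ with
\[
 \iota(\sff_{i,m})\doteq\phi_i^{(mN)}\quad(m\text{ even}),\qquad
 \iota(\sff_{i,m})\doteq\phi_{i^*}^{(mN)}\quad(m\text{ odd}).
\]
Its image contains all $G_k$, and it identifies $\hW$ with the skew field
of fractions of $\cB$. The lattice $W$-algebra $\cW$ consists exactly of
the fractions $fg^{-1}$ in which $f,g\in\cB$ are homogeneous of the same
weight.
\end{Theorem}
\begin{proof}
Since $\pi_{mN}=w_0^m$, the proposed images have the right weights. They
satisfy the Serre relations by Proposition~\ref{Pblock}, and
(\ref{boson}) for $n>m+1$ by Proposition~\ref{Pexchange}. By
Proposition~\ref{Pmixed} they satisfy (\ref{boson}) for $n=m+1$, with some
nonzero constants in place of $1-q_i^2$. We correct these constants by
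rescaling the images successively for $m=\pm1,\pm2,\ldots$. This defines
$\iota$.

Choose a homogeneous basis of $\cU$ containing $1$. The algebra $\cB$ is
spanned by the products $\prod_m\Phi_m(\sff_{\bullet,m})$, ordered by
increasing $m$, in which the $\Phi_m$ are basis elements and almost all of
them equal $1$. We show that their images are linearly independent. Give
$x_k$ the grade $\lceil k/N\rceil$ and $t^{(0)}_\lambda$ the grade $0$.
Then $U_i^{(mN)}$ and $V_i^{(mN)}$ are homogeneous, and the grade of the
first exceeds that of the second by $1$. So, up to scalars and the
relabeling $i\mapsto i^*$, the top components of the images are
\begin{equation}\label{top}
 \prod_m\Phi_m\bigl(U^{(mN)}\bigr),
\end{equation}
and it suffices to prove that these are independent.

Let $\mu_m$ be the weight of the $m$-th factor of (\ref{top}), which lies
in $\hF_{(m-1)N,mN}$. By Proposition~\ref{Pexchange}, conjugation by
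$t^{(nN)}_\lambda$ multiplies (\ref{top}) by $q$ to the power
\[
 \Bigl(\sum_{m\le n}\mu_m-\sum_{m>n}\mu_m,\ \pi_{nN}\lambda\Bigr).
\]
These eigenvalues determine all the $\mu_m$, so we may fix them. By
(\ref{undress}), the products (\ref{top}) then equal, up to scalars, one
and the same monomial times $\prod_m\Phi_m(u^{(mN)})$. For each $m$ the
factors $\Phi_m(u^{(mN)})$ are independent by Proposition~\ref{Pblock}.
Moreover, the products of a finite independent family in $\cF_{a,p}$ with
one in $\cF_{p,b}$ are independent: clear the denominators of the first
family on the left and of the second on the right. By induction on the
number of factors, $\iota$ is injective.

Thus $\cB$ is a domain. Its finitely generated subalgebras have polynomial
growth, because $\cU$ does and reordering by (\ref{boson}) does not
increase the length of a word. Hence $\cB$ is an Ore domain
\cite[Proposition~4.13]{KL}. By Proposition~\ref{Pcontain}, applied at the
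points $p=mN$, its image contains all $G_k$, and these generate $\hW$ by
Proposition~\ref{PG}. So $\hW$ is the skew field of fractions of $\cB$.

Finally, $\cW$ is the weight zero part of $\hW$. For $X\in\cW$ the nonzero
right ideal $\{g\in\cB\mid Xg\in\cB\}$ is stable under the weight
characters. It therefore contains a homogeneous $g\ne0$, and $f=Xg$ has
the same weight as $g$.
\end{proof}

\end{document}
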